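\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\c{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\L{\mathfrak{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Dixmier Groups, Symplectic Jets and Hook Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

Up to isomorphism, the domains Morita equivalent to the Weyl algebra $A_1(\c)$ form a single sequence $D_0=A_1,\,D_1,\,D_2,\ldots$ Their automorphism groups $G_n$ were named \emph{Dixmier groups} by Berest, Eshmatov and Eshmatov \cite{BEE}, who used Borel subgroups to show that no two of them are isomorphic. We will prove that $G_m$ cannot even be embedded in $G_n$ when $m<n$. We will also strengthen the known transitivity theorems behind the theory, prove the connectedness conjecture of \cite{BEE}, and complete and extend the classification of Borel subgroups.

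The group $G=G_0$ can be identified with the group of automorphisms of the free algebra $\c\langle x,y\rangle$ that fix $[x,y]$. It acts by symplectic automorphisms on the Calogero-Moser spaces
$$
\CC_n=\{(X,Y)\in {\rm Mat}_n(\c)^2:\ \rk([X,Y]+I)=1\}/{\rm PGL}_n(\c),\qquad n\ge1 .
$$
This action is transitive \cite{BW}, and $G_n$ is the stabilizer of a point \cite[Sect.~2.4]{BEE}. By a \emph{configuration} we mean a tuple $P=(P_1,\ldots,P_k)$ of distinct points $P_i\in\CC_{n_i}$, where $k\ge1$ and the $n_i\ge 1$ may repeat. We write $\M_P$ for the variety of all configurations with the same $n_1,\ldots,n_k$, and $G_P$ for the stabilizer of $P$ in $G$.

\subsection*{Main results}
Theorems 1 and 2 of \cite{BEE} say that $G$ is transitive on $\M_P$ if $k=2$ or if the $n_i$ are distinct. Transitivity for all $P$ was conjectured there and proved by Kuyumzhiyan \cite{K}. We show that one can prescribe, along with the images of the points, any finite number of derivatives, subject only to preserving the symplectic form. Moreover, it is enough to use the subgroup $\Gamma\subset G$ generated by the two one-parameter groups
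$$
\alpha_t(X,Y)=(X+tY,\,Y),\qquad \beta_t(X,Y)=(X+tI,\ Y+(X+tI)^3-X^3).
$$

\begin{theorem}\label{Tjet}
Let $P$ be a configuration, and let $\varphi_i:(\CC_{n_i},P_i)\to\CC_{n_i}$ be germs of holomorphic symplectic maps such that the points $\varphi_i(P_i)$ are distinct. For every $r\ge0$ there is $g\in\Gamma$ that has the same $r$-jet at $P_i$ as $\varphi_i$ for all $i$.
\end{theorem}

Kuyumzhiyan's theorem is the case $r=0$, with $G$ in place of $\Gamma$. The case $k=r=1$ shows that the isotropy representation maps $G_n$ onto ${\rm Sp}_{2n}(\c)$. Our proof uses none of the earlier transitivity results. It rests on the following fact about $\CC_{\le N}=\CC_1\sqcup\ldots\sqcup\CC_N$.

\begin{theorem}\label{TLie}
For every $N$, the functions $\Tr Y^2$ and $\Tr(Y-X^3)$ generate the space $\O(\CC_{\le N})$ of all regular functions as a Lie algebra under the Poisson bracket.
\end{theorem}

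The closest earlier result is due to Andrist and Huang \cite{AH1}: on a single space $\CC_n$, the four functions $\Tr Y$, $\Tr Y^2$, $\Tr X^3$, $(\Tr X)^2$ are Lie generators. The last of these is a product of traces, and its flow $Y\mapsto Y-2t(\Tr X)I$ is not given by a noncommutative polynomial. Their theorem therefore concerns a group built with an additional generator. Our main observation is that $(\Tr X)^2$ is a Lie polynomial in the other three functions, with coefficients independent of $n$. As a result, their approximation theorem holds inside $G$, and for all $n$ at once.

\begin{corollary}\label{Cdense}
For each $n\ge1$, let $\varphi_n$ be a holomorphic symplectic automorphism of $\CC_n$ that is smoothly isotopic to the identity through such automorphisms. There is one sequence in $\Gamma$ that converges to $\varphi_n$ on $\CC_n$, uniformly on compact sets, for every $n$.
\end{corollary}

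Next we regard $G$ as an ind-algebraic group, as in \cite[Sect.~5.2]{BEE}. Conjecture~3 of \cite{BEE}, verified there for $n\le2$, predicts that all $G_n$ are connected.

\begin{theorem}\label{Tconn}
The group $G_P$ is connected for every configuration $P$. In particular, $G_n$ is connected for every $n$.
\end{theorem}

A \emph{Borel subgroup} is a maximal connected solvable subgroup. Let $B\subset G$ consist of the transformations $(X,Y)\mapsto(aX+f(Y),\,a^{-1}Y+bI)$ with $a\in\c^*$, $b\in\c$, $f\in\c[y]$, and let $T\subset B$ be the torus $f=0$, $b=0$. For a finite set $H$ of positive integers, put
$$
V(H)={\rm span}\{y^{s-1}:\ s\ge1,\ s\notin H\},\qquad B(H)=T\ltimes V(H).
$$
Thus $B(H)$ is the subgroup of $B$ defined by $b=0$, $f\in V(H)$. The $T$-fixed points of $\CC_n$ are labelled by the $p(n)$ partitions of $n$ \cite{W}. Hence a $T$-fixed point $z\in\M_P$ is a tuple of distinct partitions, and we write $H(z)$ for the set of all their hook lengths.

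\begin{theorem}\label{TBorel}
Let $P$ be a configuration with $k_n$ points in $\CC_n$.
\begin{enumerate}
\item[(a)] The conjugacy classes of Borel subgroups of $G_P$ are in bijection with all the $B$-orbits in $\M_P$. The quotient of the normalizer of a Borel subgroup by that subgroup is finite and cyclic.
\item[(b)] The non-abelian classes are in bijection with the $T$-fixed points $z\in\M_P$, and the groups in the class of $z$ are isomorphic to $B(H(z))$. The number of these classes is $\prod_n k_n!\binom{p(n)}{k_n}$.
\item[(c)] A subgroup of $G_P$ is Borel if and only if it is maximal among the uncountable solvable subgroups having no proper subgroup of finite index.
\end{enumerate}
\end{theorem}

For one point, part (b) is due to \cite[Theorem~5 and Sect.~6.6]{BEE}, and we follow that paper in using Lamy's classification \cite{L}. Part (a) corrects \cite[Theorem~4]{BEE}, which admits only the orbits on which $T$ acts freely or has a fixed point. The remaining orbits have disconnected stabilizers, but the identity components of these are also Borel subgroups (see Section~\ref{Sex}). Part (c) is a version of the Steinberg-type characterization \cite[Theorem~6]{BEE} that covers abelian Borel subgroups as well.

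In \cite{BEE} the Dixmier groups are told apart by counting conjugacy classes of Borel subgroups. Such a count gives no control over embeddings, but hook lengths do.

\begin{theorem}\label{Thook}
As an abstract group, $B(H)$ embeds in $G_P$ if and only if $H(z)\subseteq H$ for some $T$-fixed point $z\in\M_P$.
\end{theorem}

We will show that every $m$ has a partition whose set of hook lengths does not contain that of any partition of a larger integer (Proposition~\ref{Pext}). This gives our main result on the abstract groups.

\begin{theorem}\label{Temb}
For each $m\ge0$, the group $G_m$ has a metabelian subgroup that lies in all its subgroups of finite index and embeds in no $G_n$ with $n>m$. In particular, if $m<n$, there is no injective homomorphism of abstract groups from $G_m$, or from a subgroup of finite index in $G_m$, to $G_n$.
\end{theorem}

The hypothesis $m<n$ cannot be weakened to $m\neq n$, because $G_0$ contains every $G_m$. An immediate consequence sharpens \cite[Corollary~1]{BEE}.

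\begin{corollary}
If $m\ne n$, no subgroup of finite index in $G_m$ is isomorphic to a subgroup of finite index in $G_n$.
\end{corollary}

Section~\ref{S2} collects the results that we quote. Theorems~\ref{Tjet} and~\ref{TLie} are proved in Section~\ref{S3}, Theorem~\ref{Tconn} in Section~\ref{S4}, Theorems~\ref{TBorel} and~\ref{Thook} in Section~\ref{S5}, and Theorem~\ref{Temb} in Section~\ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{The Calogero-Moser spaces}
The following facts can be found in \cite[Sects.~1 and~8]{W}. The space $\CC_n$ is a smooth irreducible affine symplectic variety of dimension $2n$. It is diffeomorphic to the Hilbert scheme of $n$ points in $\c^2$, and is therefore simply connected. On a dense open set we may take
$$
X={\rm diag}(x_1,\ldots,x_n),\qquad Y_{ii}=y_i,\qquad Y_{ij}=(x_i-x_j)^{-1}\quad(i\ne j),
$$
and the Poisson bracket is $\{f,g\}=\sum_i(\partial_{y_i}f\,\partial_{x_i}g-\partial_{x_i}f\,\partial_{y_i}g)$.

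\subsection{The group $G$}
We name elements of $G$ by their action on pairs of matrices. The group is generated by the transformations
$$
\Phi_f(X,Y)=(X,\,Y+f(X)),\qquad \Psi_f(X,Y)=(X+f(Y),\,Y),
$$
where $f$ is a polynomial. It is the amalgamated product $A*_UB$, where $A$ is the group of affine transformations of determinant one and $U=A\cap B$ is a Borel subgroup of $A$. The elements of degree at most $d$ form an affine variety $G^{(d)}$. These varieties make $G$ an ind-group acting algebraically on each $\CC_n$; a subset of $G$ is closed if it meets each $G^{(d)}$ in a Zariski closed set. For all this see \cite[Sects.~2.2, 5.2, 5.3]{BEE}.

We identify $G_y=\{\Psi_f\}$ with $\c[y]$ and $T$ with $\c^*$. Conjugation by $a\in T$ takes $f(y)$ to $af(ay)$, so it multiplies $y^{s-1}$ by $a^s$.

The Hamiltonian flow of $\Tr F(Y)$ is $\Psi_{tF'}$. Hence $\alpha_t$ and $\beta_t=\Phi_{x^3}\Psi_t\Phi_{x^3}^{-1}$ are the flows of
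$$
h_\alpha=\tfrac12\Tr Y^2,\qquad h_\beta=\Tr(Y-X^3).
$$
For a regular function $f$, the function $f\circ\alpha_t=\exp(t\ad h_\alpha)f$ is polynomial in $t$. So a linear space of regular functions is stable under $\ad h_\alpha$ if and only if it is stable under all $\alpha_t$. The same holds for $\beta$.

We need Lamy's classification of subgroups only in the following form (see also \cite[Sect.~6.1]{BEE}).

\begin{theorem}[{\cite[Th\'eor\`eme~2.4, Propositions~3.12 and~4.10]{L}}]\label{TLamy}
An uncountable solvable subgroup of $G$ is conjugate to a subgroup of $A$ or of $B$.
\end{theorem}

\subsection{Partitions and fixed points}\label{Smaya}
A \emph{Maya set} is a subset $R\subset\Z$ that is bounded below and contains all large integers. A \emph{hook} of $R$ is a pair $a<b$ with $a\in R$ and $b\notin R$; its length is $b-a$. We write $\|R\|$ for the number of hooks, called the \emph{size} of $R$, and $H(R)$ for the set of their lengths. For $s\ge1$,
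\begin{equation}\label{shift}
s\notin H(R)\iff R+s\subseteq R .
\end{equation}
The rule $\mu=(\mu_1\ge\mu_2\ge\ldots)\mapsto R_\mu=\{i-\mu_i:i\ge1\}$ identifies partitions with Maya sets up to translation. It matches the hooks of the Young diagram with the hooks of $R_\mu$, preserving lengths (see, e.g., \cite{KN}). Thus $\|R_\mu\|=|\mu|$, and $H(R_\mu)$ is the set $H(\mu)$ of hook lengths of $\mu$.

\begin{theorem}[{\cite[Sect.~6]{W}, \cite[Sect.~6.6]{BEE}}]\label{Tfix}
The $T$-fixed points $z_\mu\in\CC_n$ are indexed by the partitions $\mu$ of $n$. The stabilizer of $z_\mu$ in $G_y$ is spanned by the monomials $y^{s-1}$ with $s\ge1$ and $R_\mu+s\subseteq R_\mu$.
\end{theorem}

By \eqref{shift}, this stabilizer is $V(H(\mu))$.

\section{Transitivity on Jets}\label{S3}

\subsection{Auxiliary results}
The identity in the next lemma produces a product of traces from single traces.

\begin{lemma}\label{Lkey}
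Let $E_k=\{\Tr X^{k+1}Y,\ \cdot\ \}$. On every $\CC_n$,
$$
(E_2+2E_1^2)\,E_2\,(\Tr Y^2)=6\Tr X^2-6(\Tr X)^2 .
$$
\end{lemma}

\begin{proof}
In coordinates, $E_k=\sum_i\big(x_i^{k+1}\partial_{x_i}-(k+1)x_i^ky_i\partial_{y_i}\big)$. For $K_a=\sum_i x_i^ay_i^2$ this gives $E_kK_a=(a-2k-2)K_{a+k}$. For an ordered pair $i\ne j$, put $\delta=x_i-x_j$, $\sigma=x_i+x_j$ and $\pi=x_ix_j$. Then
\begin{gather*}
E_1\delta=\delta\sigma,\qquad E_1\sigma=\sigma^2-2\pi,\qquad E_1\pi=\pi\sigma,\\
E_2\delta=\delta(\delta^2+3\pi),\qquad E_2\pi=\pi(\delta^2+2\pi).
\end{gather*}
Let $\sum$ denote summation over all such pairs. Since $\Tr Y^2=K_0-\sum\delta^{-2}$, we get
$$
E_2\Tr Y^2=2n(n-1)-6\Theta,\qquad\text{where}\quad\Theta=K_2-\textstyle\sum\pi\delta^{-2}.
$$
Next,
\begin{align*}
E_2\Theta&=-4K_4+\textstyle\sum(\pi+4\pi^2\delta^{-2}),\\
E_1\Theta&=-2K_3+\textstyle\sum\pi\sigma\delta^{-2},\\
E_1^2\Theta&=2K_4-2\textstyle\sum\pi^2\delta^{-2}.
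\end{align*}
Therefore $(E_2+2E_1^2)\Theta=\sum\pi=(\Tr X)^2-\Tr X^2$.
\end{proof}

The second lemma is a variant of the known fact that the functions $\Tr X^iY^j$ generate $\O(\CC_n)$ (see \cite[Sect.~11]{EG} and \cite{AH1}).

\begin{lemma}\label{Lgen}
The functions $\Tr(X+tY)^l$, with $t\in\c$ and $l\ge0$, generate $\O(\CC_n)$ as a commutative algebra.
\end{lemma}

\begin{proof}
Let $S$ be the subalgebra they generate, and write $[X,Y]+I=vw$ with a column $v$ and a row $w$. Traces of words in $X,Y$ generate $\O(\CC_n)$ by \cite{P}. We prove by induction on the length $l$ of a word $M$ that $\Tr M$ and $wMv$ lie in $S$.

Interchanging the middle letters of $M=M_1XYM_2$ changes these two functions by
$$
wM_2M_1v-\Tr M_1M_2\qquad\text{and}\qquad (wM_1v)(wM_2v)-wM_1M_2v ,
$$
which lie in $S$ by induction. So, modulo $S$, they depend only on the number $j$ of letters $Y$ in $M$. They are then congruent to $\binom lj^{-1}$ times the coefficients of $t^j$ in $\Tr Z^l$ and $wZ^lv$ respectively, where $Z=X+tY$. These coefficients lie in $S$, because $wZ^lv=\Tr Z^l([Z,Y]+I)=\Tr Z^l$.
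\end{proof}

\subsection{Proof of Theorem~\ref{TLie}}
Let $\L\subseteq\O(\CC_{\le N})$ be the Lie algebra generated by $h_\alpha$ and $h_\beta$. Put $\xi=\Tr X$ and $\eta=\Tr Y$.

\smallskip\noindent
\emph{Claim 1: $\L$ contains $\xi^2$ and all $\Tr X^k$.}

The coefficient of $t^3$ in $h_\alpha\circ\beta_t=\frac12\Tr(Y+3tX^2+3t^2X+t^3I)^2$ is $\Tr Y+9\Tr X^3$. Comparing it with $h_\beta$, we see that $\Tr Y$ and $\Tr X^3$ lie in $\L$. The formulas
\begin{gather*}
\{\Tr Y,\Tr X^k\}=k\Tr X^{k-1},\qquad \{h_\alpha,\Tr X^k\}=k\Tr X^{k-1}Y,\\
\{\Tr X^2Y,\Tr X^k\}=k\Tr X^{k+1}
\end{gather*}
show that $\L$ contains all $\Tr X^k$ and $\Tr X^kY$. Lemma~\ref{Lkey} now gives $\xi^2\in\L$.

\smallskip
Fix $n\le N$ and let $\L_n\subseteq\O(\CC_n)$ consist of the elements of $\L$ that vanish outside $\CC_n$. This is an ideal of $\L$, so it is stable under $\alpha_t$. We must prove that $\L_n=\O(\CC_n)$. Let $X',Y'$ be the traceless parts of $X,Y$. Splitting off the traces gives
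$$
\O(\CC_n)=W\otimes\O',\qquad W=\c[\xi,\eta],
$$
where $\O'$ is the algebra of functions of $(X',Y')$. We have $\{\eta,\xi\}=n$. Also $\{W,\O'\}=0$, since the flows of $\xi$ and $\eta$ are translations.

\smallskip\noindent
\emph{Claim 2: $\L_n$ contains $W$ and all $\xi\Tr (X')^j$.}

Let $\nu$ be the function on $\CC_{\le N}$ that equals $i$ on $\CC_i$, and let $e_n$ be the characteristic function of $\CC_n$. From $\{h_\alpha,\xi^2\}=2\xi\eta$ and $\{\xi\eta,\xi^2\}=2\nu\xi^2$ we get $\nu^k\xi^2\in\L$ for all $k\ge 0$. By interpolation $e_n\xi^2\in\L$, and hence $e_n\xi\eta\in\L$.

The operator $\ad(e_n\xi\eta)$ preserves $\L$. It kills the functions on the other components and acts on $\xi^a\eta^b\O'$ by the scalar $n(a-b)$. So the components of an element of $\L$ that belong to nonzero eigenvalues lie in $\L_n$. On $\CC_n$ we have
$$
\Tr X^k=\sum_{j=0}^k\binom kj(\xi/n)^{k-j}\Tr (X')^j .
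$$
The terms $j=0$ and $j=k-1$ show that $\xi^k$ and $\xi\Tr(X')^{k-1}$ lie in $\L_n$ for $k\ge1$. Finally, the functions $\xi^k\circ\alpha_t=(\xi+t\eta)^k$ and the constant $\{\eta,\xi\}$ span $W$.

\smallskip\noindent
\emph{Claim 3: $S=\{f\in\O':Wf\subseteq\L_n\}$ is a commutative subalgebra containing all $\Tr(X'+tY')^j$.}

For $a\in W$ and $f\in\O'$ we have $\{a,\xi f\}=n(\partial_\eta a)f$, and $\partial_\eta$ maps $W$ onto itself. Claim~2 thus gives $\Tr(X')^j\in S$. As $\alpha_t$ preserves $W$, $\O'$ and $\L_n$, we get $\Tr(X'+tY')^j\in S$. For $f,g\in S$, the identity
$$
\{af,\xi g\}-\{a\xi f,g\}=n(\partial_\eta a)\,fg
$$
shows that $fg\in S$. (Brackets on a direct product are used in a similar way in \cite{AH2}.)

\smallskip
Thus $W\otimes S$ is a commutative subalgebra that lies in $\L_n$ and contains every $\Tr(X+tY)^l$. By Lemma~\ref{Lgen} it is all of $\O(\CC_n)$. \qed

\subsection{Proof of Theorem~\ref{Tjet}}
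The passage from Lie algebras to open orbits is a familiar one; compare \cite{AFKKZ} and, for the plane, \cite{AA}. We apply it to a space of jets.

An \emph{$r$-frame} on $\CC_n$ is the $r$-jet at $0$ of a holomorphic symplectic germ $(\c^{2n},0)\to\CC_n$. By Darboux's theorem, the $r$-frames form a holomorphic principal bundle over $\CC_n$. Its structure group consists of the $r$-jets of symplectic germs of $\c^{2n}$ fixing $0$. This group is trivial for $r=0$ and is otherwise an extension of ${\rm Sp}_{2n}(\c)$ by a unipotent group, so it is connected. Its Lie algebra is given by the polynomial Hamiltonians with terms of degrees $2,\ldots,r+1$.

Let $\F\to\M_P$ be the bundle of configurations with an $r$-frame at each point. It is a connected complex manifold on which $G$ acts.

\begin{lemma}\label{Lopen}
For each $\theta\in\F$ there are one-parameter groups $u_1,\ldots,u_d$, each conjugate in $\Gamma$ to $\alpha$ or $\beta$, such that
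$$
\c^d\to\F,\qquad (t_1,\ldots,t_d)\mapsto u_1(t_1)\cdots u_d(t_d)\,\theta
$$
is a local biholomorphism at $0$.
\end{lemma}

\begin{proof}
Take $N\ge\max n_i$. The Hamiltonian vector field of $h\in\O(\CC_{\le N})$ lifts to $\F$, and its value at $\theta$ defines a linear map $\rho:\O(\CC_{\le N})\to T_\theta\F$. In Darboux charts representing the frames of $\theta$, the space $T_\theta\F$ consists of $k$-tuples of polynomials of degree at most $r+1$, modulo constants, and $\rho(h)$ is the tuple of Taylor polynomials of $h$. Regular functions on a smooth affine variety realize arbitrary jets at finitely many points, so $\rho$ is onto.

The linear span of the functions $h_\alpha\circ g$ and $h_\beta\circ g$, $g\in\Gamma$, is $\Gamma$-stable. It is therefore stable under $\ad h_\alpha$ and $\ad h_\beta$, and by Theorem~\ref{TLie} it equals $\O(\CC_{\le N})$. So we can choose $d=\dim\F$ of these functions whose images under $\rho$ form a basis. Their flows are the required $u_i$.
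\end{proof}

By the lemma, every $\Gamma$-orbit in $\F$ is open. Since $\F$ is connected, there is only one orbit. Choose Darboux charts $\theta_i$ centred at the $P_i$. An element of $\Gamma$ carrying the $r$-jets of the $\theta_i$ to those of the $\varphi_i\circ\theta_i$ has the required property. \qed

\subsection{Proof of Corollary~\ref{Cdense}}
This is the standard Anders\'en-Lempert argument, as in \cite{AH1}. By a diagonal argument it suffices to approximate $\varphi=(\varphi_1,\ldots,\varphi_N)$ on a compact subset of $\CC_1\times\ldots\times\CC_N$. The isotopies are generated by time-dependent holomorphic symplectic vector fields. Freezing the time on short intervals, we approximate $\varphi$ by a composition of flows of time-independent fields. Each of these is a sum of symplectic fields on the factors. It is given by a holomorphic Hamiltonian on $\CC_{\le N}$, because the $\CC_n$ are simply connected.

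Since $\CC_{\le N}$ is affine, this Hamiltonian is a locally uniform limit of regular functions. By Theorem~\ref{TLie}, those are Lie polynomials in $h_\alpha$ and $h_\beta$. Finally, the flow of a Lie polynomial in complete holomorphic vector fields is a uniform limit of compositions of their flows, on any compact set where it is defined \cite[Sect.~4.8]{F}. \qed

\section{$G_P$ as an Algebraic Group}\label{S4}

The idea of deducing connectedness from $\pi_1(\CC_n)=1$ appears in \cite[Sect.~5.3]{BEE}, where it is credited to P.~Etingof. The argument there depends on an open question, namely whether the maps $G^{(d)}\to\CC_n$ are locally trivial for large $d$. We avoid this question by working with the whole group.

\begin{proof}[Proof of Theorem~\ref{Tconn}]
Give each $G^{(d)}$ its classical topology, and let $G^{\rm an}$ be $G$ with the direct limit topology. For increasing sequences of locally compact Hausdorff spaces, direct limits commute with finite products \cite[Lemma~5.5]{MS}. Hence $G^{\rm an}$ is a topological group. It is path connected, since each generator $\Phi_f$ or $\Psi_f$ is joined to the identity by scaling $f$.

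The orbit map $G^{\rm an}\to\M_P$, $g\mapsto gP$, is continuous, and it is onto by Theorem~\ref{Tjet}. Lemma~\ref{Lopen} with $r=0$ gives a continuous section near $P$. By translation we obtain a section $s$ near any point. The map $(z,h)\mapsto s(z)h$, $h\in G_P$, is a local trivialization, with continuous inverse $g\mapsto(gP,\,s(gP)^{-1}g)$. So the orbit map is a fibre bundle with fibre $G_P$.

The base $\M_P$ is obtained from the simply connected manifold $\prod_i\CC_{n_i}$ by removing closed subvarieties of complex codimension at least two. It is therefore simply connected. The exact sequence
$$
\pi_1(\M_P)\to\pi_0(G_P)\to\pi_0(G^{\rm an})
$$
shows that $G_P$ is path connected in $G^{\rm an}$. The ind-Zariski topology is coarser, so $G_P$ is connected in that topology as well.
\end{proof}

\section{Borel Subgroups}\label{S5}

From now on $G$ carries the ind-Zariski topology. We write $K^0$ for the identity component of a subgroup $K$.

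\subsection{Solvable subgroups of $G$}
The two lemmas below are versions of arguments in \cite[Sect.~6]{BEE}.

\begin{lemma}\label{Lsolv}
Let $K\subset G$ be a solvable subgroup. If $K$ is connected, or if $K$ is uncountable and has no proper subgroup of finite index, then $K$ is conjugate to a subgroup of $B$.
\end{lemma}

\begin{proof}
In the first case, replace $K$ by its closure, which is again connected and solvable. If this closure is countable, it meets each $G^{(d)}$ in a finite set, so it is discrete and hence trivial. In both cases, then, we may suppose that $K$ is uncountable. By Theorem~\ref{TLamy}, it remains to treat $K\subseteq A$. Under either hypothesis, the closure of $K$ in the algebraic group $A$ is connected and solvable. It is therefore conjugate to a subgroup of $U\subset B$.
\end{proof}

\begin{lemma}\label{Ltree}
If $g\notin B$, the elements of $B\cap gBg^{-1}$ have bounded degree.
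\end{lemma}

\begin{proof}
This group fixes the distinct vertices $B$ and $gB$ of the Bass-Serre tree of $A*_UB$. It thus fixes the first edge $bU$, $b\in B$, of the path between them. So it lies in $bUb^{-1}$, whose elements have bounded degree.
\end{proof}

\subsection{Stabilizers in $B$}
For $z\in\M_P$, let $B_z$ be its stabilizer in $B$ and put $N_z=B_z\cap G_y$.

\begin{proposition}\label{Pstab}
The group $N_z$ is a linear subspace of finite codimension in $\c[y]$. Exactly one of the following holds.
\begin{enumerate}
\item The orbit $Bz$ has no $T$-fixed point, $B_z^0=N_z$, and $B_z/N_z$ is finite and cyclic.
\item The orbit $Bz$ has a unique $T$-fixed point $z'$, and $B_{z'}=B_{z'}^0=B(H(z'))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $z_i=(X_i,Y_i)$. The group $N_z$ meets each $\c[y]_{\le d}$ in a closed subgroup, that is, in a linear subspace. It contains all multiples of $\chi(y)=\prod_i\det(yI-Y_i)$. This proves the first assertion.

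Moving along the orbit, we may assume that $\Tr Y_1=0$. Then $B_z\subseteq T\ltimes G_y$. Put $L=T\ltimes\c[y]_{\le\deg\chi}$. Division by $\chi$ gives $B_z=(B_z\cap L)N_z$, so the image of $B_z$ in $T$ is an algebraic subgroup. This image is the same for all points of the orbit. If it is finite, we are in case (1). If it is $T$, then $B_z\cap L$ contains a maximal torus of $L$. That torus is conjugate to $T$ in $L$, so the orbit contains a $T$-fixed point $z'$. All matrices in $z'$ have trace zero, and Theorem~\ref{Tfix} gives $B_{z'}=T\ltimes N_{z'}=B(H(z'))$, which is connected.

Suppose that $bz'$ is also $T$-fixed, with $b\in B$. Its matrices have trace zero too, so $b\in G_yT$, and we may take $b=\Psi_f$. Invariance under $2\in T$ means that $2f(2y)-f(y)\in V(H(z'))$. The operator $f\mapsto2f(2y)-f(y)$ multiplies each monomial by a nonzero number. Hence $f\in V(H(z'))$ and $bz'=z'$.
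\end{proof}

In both cases $B_z^0$ is uncountable, solvable and of finite index in $B_z$. It is generated by divisible subgroups, so it has no proper subgroup of finite index. For the same reason, no $B(H)$ has a proper subgroup of finite index.

\subsection{Proof of Theorem~\ref{TBorel}}
For $g\in G$ put
$$
K_g=(g^{-1}Bg\cap G_P)^0=g^{-1}B_{gP}^0\,g .
$$
This group depends only on the coset $Bg$. If $K_g\subseteq K_{g'}$, then $N_{gP}\subseteq B\cap hBh^{-1}$ with $h=g(g')^{-1}$. Since $N_{gP}$ has elements of arbitrarily large degree, Lemma~\ref{Ltree} gives $Bg=Bg'$.

Let $K\subseteq G_P$ be a subgroup of either kind in Lemma~\ref{Lsolv}. It lies in some $g^{-1}Bg\cap G_P$, and hence in $K_g$, which is the identity component of that group and has finite index in it. Each $K_g$ is itself of both kinds. So the groups $K_g$ are exactly the maximal subgroups of either kind. This proves (c), and shows that $Bg\mapsto K_g$ is a bijection from $B\backslash G$ to the set of Borel subgroups of $G_P$.

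For $h\in G_P$ we have $h^{-1}K_gh=K_{gh}$. The conjugacy classes are thus parametrized by $B\backslash G/G_P$, which is $B\backslash\M_P$ by transitivity, and the normalizer of $K_g$ in $G_P$ is $g^{-1}B_{gP}\,g$. Parts (a) and (b) now follow from Proposition~\ref{Pstab}, because $N_z$ is abelian and $B(H)$ is not. \qed

\subsection{Proof of Theorem~\ref{Thook}}
We first compare the groups $B(H)$ with one another.

\begin{lemma}\label{Lweights}
There is an injective homomorphism of abstract groups $\phi:B(H)\to B(H')$ if and only if $H'\subseteq H$.
\end{lemma}

\begin{proof}
If $H'\subseteq H$, then $B(H)\subseteq B(H')$. Conversely, let $\phi$ be given. The commutator subgroup of $B(H)$ is $V(H)$, so $\phi(V(H))\subseteq V(H')$. Let $\tau:T\to T$ be the restriction of $\phi$ to $T$ followed by the projection to $T$. The kernel of $\tau$ embeds in the torsion-free group $V(H')$. Hence $\tau$ preserves the order of every root of unity.

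Fix a positive integer $s\notin H$. Choose $s'\notin H'$ such that the coefficient $\psi(c)$ of $y^{s'-1}$ in $\phi(cy^{s-1})$ is not identically zero. The map $\psi:\c\to\c$ is additive, and
$$
\psi(a^sc)=\tau(a)^{s'}\psi(c),\qquad a\in\c^*,\ c\in\c .
$$
As $a^s$ takes all nonzero values, $\psi$ vanishes only at $0$, so it is injective. It follows that $a^s=1$ if and only if $\tau(a)^{s'}=1$. Taking $a$ of order $s$ gives $s\mid s'$, and taking $a$ of order $s'$ gives $s'\mid s$. Thus $s=s'\notin H'$.
\end{proof}

A copy of $B(H)$ in $G_P$ is uncountable and solvable, and has no proper subgroup of finite index. By the proof of Theorem~\ref{TBorel} it lies in a Borel subgroup. That subgroup is non-abelian, so it is isomorphic to $B(H(z))$ for a $T$-fixed point $z$. Lemma~\ref{Lweights} gives $H(z)\subseteq H$. The converse holds because $G_P$ contains a copy of each $B(H(z))$. \qed

\section{Embeddings of Dixmier Groups}\label{S6}

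\subsection{Extremal partitions}
Call a Maya set $R$, or the corresponding partition, \emph{extremal} if $H(Q)\subseteq H(R)$ implies $\|Q\|\le\|R\|$ for every Maya set $Q$. Let $h(R)$ be the largest hook length of $R$, or $0$ if there are no hooks. A hook of a Young diagram is part of the diagram, so $h(R)\le\|R\|$. If $\min R=0$, then $R$ contains every integer greater than $h(R)$.

Largest partitions avoiding given hook lengths are known in various special cases. For instance, for coprime $a,b$, the largest partition with no hook of length $a$ or $b$ has size $(a^2-1)(b^2-1)/24$ \cite{OS}. We need to know that every integer occurs as a largest size.

\begin{proposition}\label{Pext}
For every $m\ge0$ there is an extremal Maya set $R$ with $\|R\|=m$ and $h(R)\le\max(8,\,m-5)$.
\end{proposition}

The bound on $h(R)$ serves only to carry the induction. We use two constructions. Intervals below are intervals of integers.

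\begin{lemma}\label{Lbase}
If $s\ge1$ and $0\le2f\le s$, there is an extremal $R$ with
$$
\|R\|=\lfloor s^2/4\rfloor+2\lfloor(f+1)^2/4\rfloor,\qquad h(R)\le s+f .
$$
\end{lemma}

\begin{proof}
It suffices to show that the stated number is the largest size of a Maya set $Q$ with $H(Q)\subseteq[1,s+f]\setminus\{s\}$. Take $\min Q=0$. Then all hooks lie in $[0,s+f]$, which is the disjoint union of $I=[0,f]$, $J=[f+1,s-1]$ and $I+s$.

Since $Q+s\subseteq Q$, there are three possibilities for $i\in I$: both $i$ and $i+s$ lie in $Q$, neither does, or only $i+s$ does. Let these occur $p$, $q$ and $r$ times. Let $J$ have $a$ elements in $Q$ and $b$ outside $Q$. Then $p+q+r=f+1$ and $p+q+a+b=s-r$.

There are at most $p(q+r)$ hooks inside $I$, at most $ab$ inside $J$, and at most $(p+r)q$ inside $I+s$. Exactly $pb+pq+aq$ hooks join two different intervals. Hence
\begin{align*}
\|Q\|&\le2pq+r(p+q)+(p+a)(q+b)\\
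&\le2\lfloor(f+1)^2/4\rfloor+r(f+1-r)+\lfloor(s-r)^2/4\rfloor .
\end{align*}
The upper bound follows, because $s\ge 2f$ gives
$$
\lfloor s^2/4\rfloor-\lfloor(s-r)^2/4\rfloor=\sum_{i=0}^{r-1}\lfloor(s-i)/2\rfloor\ge r(f+1-r).
$$
To attain it, take $r=0$, $p=\lceil(f+1)/2\rceil$ and $p+a=\lceil s/2\rceil$, and place the elements of $Q$ first in each of the three intervals.
\end{proof}

The next construction uses $2$-cores and $2$-quotients. The bound on the core in its proof is a case of Olsson's theorem \cite{O}.

\begin{lemma}\label{Ldouble}
Let $R$ be extremal, and let $j\ge0$ satisfy $h(R)\le2j$. Then $R'=2R\cup(2R+2j+1)$ is extremal, and
$$
\|R'\|=4\|R\|+j(j+1)/2,\qquad h(R')\le2h(R)+2j+1 .
$$
\end{lemma}

\begin{proof}
Define the charge $c(Q)$ of a Maya set by requiring that $Q$ have $N-c(Q)$ elements less than $N$ for all large $N$. Then $c(Q+1)=c(Q)+1$, and $Q\subseteq Q'$ implies $c(Q)\ge c(Q')$. Write $Q=2Q_0\cup(2Q_1+1)$. The formula for the size of a partition in terms of its $2$-quotient and $2$-core \cite[I.1, Example~8]{M} reads
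\begin{equation}\label{core}
\|Q\|=2\|Q_0\|+2\|Q_1\|+e(e+1)/2,\qquad e=c(Q_1)-c(Q_0).
\end{equation}
For $Q=R'$ we have $Q_0=R$ and $Q_1=R+j$, which gives the size of $R'$. If $\min R=0$, then $\min R'=0$ and $R'$ contains every integer greater than $2h(R)+2j+1$. This gives the bound on $h(R')$.

Now suppose that $H(Q)\subseteq H(R')$. For every positive $d\notin H(R)$ we have $R'+2d\subseteq R'$. By \eqref{shift}, $Q+2d\subseteq Q$, that is, $Q_i+d\subseteq Q_i$ for $i=0,1$. Hence $H(Q_i)\subseteq H(R)$ and $\|Q_i\|\le\|R\|$.

Next, $R+2j+1\subseteq R$ implies $R'+2j+1\subseteq R'$, and therefore $Q+2j+1\subseteq Q$. This says that $Q_0+j\subseteq Q_1$ and $Q_1+j+1\subseteq Q_0$. Taking charges gives $-j-1\le e\le j$. So $\|Q\|\le\|R'\|$ by \eqref{core}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pext}]
Lemma~\ref{Lbase} settles the following cases:
$$
\setlength{\arraycolsep}{3.5pt}
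\begin{array}{c|*{17}{c}}
m&0&1&2&3&4&6&8&9&10&11&12&13&14&16&17&20&24\\ \hline
s&1&2&3&2&4&5&5&6&5&6&7&6&7&8&6&9&8\\
f&0&0&0&1&0&0&1&0&2&1&0&2&1&0&3&0&3
\end{array}
$$
Lemma~\ref{Ldouble}, with $(\|R\|,j)=(1,1)$, $(1,2)$ and $(0,5)$, gives the partitions $(3,1,1)$, $(4,1,1,1)$ and $(5,4,3,2,1)$. Their sizes are $5,7,15$ and their largest hook lengths are $5,7,9$.

We treat the remaining values, $m\ge18$ with $m\ne20,24$, by induction. Put $t_j=j(j+1)/2$. The numbers $t_4,t_5,t_6,t_7$ are $10,15,21,28$, so there is $j\ge4$ with $t_j\le m$ and $t_j\equiv m\pmod4$. Take the largest such $j$ and write $m=t_j+4k$.

We have $t_i\equiv t_j\pmod 4$ whenever $i\equiv-1-j\pmod8$, and one such $i$ lies in $[j+1,j+7]$. By the maximality of $j$,
$$
m\le t_{j+7}-4=t_j+7j+24,\qquad\text{so}\qquad k\le 7j/4+6 .
$$
By induction there is an extremal $R$ of size $k$ with $h(R)\le\max(8,\,7j/4+1)\le2j$. Lemma~\ref{Ldouble} gives an extremal $R'$ of size $m$ with
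$$
h(R')\le2k+2j+1=\frac m2+4-\frac{(j-3)(j-4)}4\le\frac m2+4\le m-5 .
$$
This completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{Temb}}
Let $\mu$ be an extremal partition of $m$. The group $G_m$ contains a copy $K$ of $B(H(\mu))$: for $m\ge1$ take a Borel subgroup, and for $m=0$ take $T\ltimes G_y$. The group $K$ is metabelian. It has no proper subgroup of finite index, so it lies in every subgroup of finite index in $G_m$. If $K$ embeds in $G_n$ with $n\ge1$, then Theorem~\ref{Thook} gives a partition $\lambda$ of $n$ with $H(\lambda)\subseteq H(\mu)$. Since $\mu$ is extremal, $n\le m$. \qed

\subsection{Examples}\label{Sex}

\subsubsection{}
The choice of $\mu$ in the last proof matters. The partitions $(3)$ and $(2,2)$ both have hook lengths $\{1,2,3\}$, so $T\ltimes y^3\c[y]$ occurs as a Borel subgroup in both $G_3$ and $G_4$. The group that separates $G_3$ from all later $G_n$ comes from the extremal partition $(2,1)$. It is $T\ltimes(\c y+y^3\c[y])$.

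\subsubsection{}
Theorem~\ref{Thook} also excludes some embeddings with $m>n$. The partitions with no hook of length $2$ are the staircases. Hence, if $m$ is a triangular number and $G_m$ embeds in $G_n$, then $n$ is a triangular number too. We have not determined all pairs $m>n$ for which an embedding exists.

\subsubsection{}
Consider the point $z\in\CC_2$ given by
$$
X=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Y=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix}.
$$
Interchanging the basis vectors changes the signs of both matrices, so $-1\in T$ fixes $z$. The eigenvalues of $Y$ stay distinct along $Bz$, so this orbit has no $T$-fixed point. It therefore satisfies neither condition of \cite[Theorem~4]{BEE}. Nevertheless, by Theorem~\ref{TBorel}, $N_z$ is a Borel subgroup of the stabilizer of $z$ in $G$, which is a copy of $G_2$. This Borel subgroup is abelian and is strictly smaller than its normalizer.

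\end{document}
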